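\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hs}{\mathbb{H}^{\ast}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}
\title{A short proof and a correction of the H/Q-correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a hypercomplex manifold with a rotating vector field and a suitable
circle bundle, Cort\'es and Hasegawa construct an almost quaternionic
manifold of the same dimension and assert that it is quaternionic.
We show that the Obata connection descends to this manifold and that its
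torsion can be removed by an explicit algebraic term, provided that the
curvature of the circle bundle is of type $(1,1)$ for all three complex
structures. Neither a cone nor a twistor space is needed.
The curvature condition is missing from the original statement. We prove
that it is necessary in dimension at least eight, where we give
counterexamples to that statement, and superfluous in dimension four.
Thus we prove the theorem in exactly those cases in which it is true.
\end{abstract}

\tableofcontents

\section{Introduction}

The H/Q-correspondence of Cort\'es and Hasegawa \cite{CH} is a metric-free
version of the HK/QK-correspondence \cite{Haydys,ACM,Hitchin}.
It starts from a hypercomplex manifold $(M,(I_1,I_2,I_3))$ of dimension
$4n$, a rotating vector field $Z$, a closed $Z$-invariant two-form $\Theta$
with a Hamiltonian $f$ for $Z$, and a circle bundle $P\to M$ with curvature
\begin{equation}\label{F}
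F=\Theta-\frac12\, d\big((\iota_Z\Theta)\circ I_1\big).
\end{equation}
The outcome is an almost quaternionic manifold $(\bar M,\bar Q)$ of
dimension $4n$. The main theorem \cite[Theorem 4.1]{CH} asserts that
$\bar Q$ is always quaternionic. The argument given there goes through a
cone $\hat M$ of dimension $4n+4$. It computes the Nijenhuis tensors of
$\hat M$, finds an Euler field from the explicit formula for the Obata
connection, and uses the Ricci tensor to project that connection to
$\bar M$.

Our aim is a direct proof. It turns out that \emph{the theorem is false as
stated when $n\ge2$} (Example~\ref{counter}), so a hypothesis has to be
added. We find the weakest possible one: $\bar Q$ is quaternionic if and
only if $n=1$ or $F$ is of type $(1,1)$ for each $I_\alpha$
(Theorem~\ref{main}).

The proof has two steps. First, $\bar M$ is the space of integral curves of
a lift of $Z$ to $P$. The Obata connection of $M$ therefore induces a
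connection on $\bar M$ which preserves $\bar Q$, and its torsion is the
product of a two-form and a vector field (Proposition~\ref{descent}).
Second, when the two-form is of type $(1,1)$, such a torsion is removed by
averaging over the quaternion group (Lemma~\ref{remove}). Beyond elementary
differential geometry, we use only the existence and uniqueness of the Obata
connection. The necessity of the condition is again linear algebra
(Lemma~\ref{obstruction}).

Several ingredients have appeared before. When the lift of $Z$ generates a
free circle action, $\bar M$ is a twist of $M$ in the sense of Swann
\cite{Sw}, as observed in \cite[Theorem 4.8 and Remark 4.9]{CH}. In that
situation the sufficiency of the curvature condition is a case of Joyce's
twisting theorem \cite{J}, which was proved by twistor methods; see also
\cite{PPS}. Our torsion formula is a form of Swann's formula for Lie
brackets on a twist. The analogous integrability criterion for a complex
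structure is in \cite{Sw,MS}, and the intrinsic torsion of a twisted almost
hyper-Hermitian structure is computed in \cite[Section 9]{MCS}. In the
hyper-K\"ahler case, our correction term is one of the summands in the
formula of Cort\'es, Saha and Thung for the Levi-Civita connection of the
quaternionic K\"ahler metric \cite[Theorem 3.1]{CST}, which they derive by a
long computation from the Koszul formula. The point here is that this
summand suffices on its own, needs no metric, and can be checked in a few
lines. None of these results is used in our proof.

The curvature condition holds for all the examples of
\cite[Section 5]{CH} (see Section~\ref{examples}). It fails for the choice
of $\Theta$ in \cite[Corollary 8.6]{CH}, and we repair that choice in
Corollary~\ref{cmap}. The spaces involved are shown below. The argument of
\cite{CH} takes place in the upper row, and ours in the lower row.
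\[
\begin{CD}
 @. \tilde M=\Hs\times P @>{\tilde\pi}>> \hat M\\
@. @VVV @VV{\hat\pi}V\\
M @<{\pi}<< P @>{\pi'}>> \bar M
\end{CD}
\]

\section{Preliminaries}

In this section we fix the terminology, which agrees with that of
\cite{CH}, and prove two lemmas on connections with decomposable torsion.
We work in the smooth category.

An \textsf{almost quaternionic structure} on a manifold $N$ is a rank three
subbundle $Q\subset\mathrm{End}(TN)$ locally spanned by an
\textsf{admissible frame} $(I_1,I_2,I_3)$, that is, one with
$I_\alpha^2=-\mathrm{id}$ and $I_1I_2=-I_2I_1=I_3$. Two admissible frames
differ by an $\mathrm{SO}(3)$-valued function, so
$\sum_\alpha I_\alpha\otimes I_\alpha$ depends only on $Q$. A
\textsf{quaternionic connection} is a torsion-free connection preserving
$Q$, and $Q$ is \textsf{quaternionic} if it has one. As in \cite{CH}, this
definition is also used in dimension four. A two-form $F$ is
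\textsf{$Q$-hermitian} if $F(I_\alpha\,\cdot\,,I_\alpha\,\cdot\,)=F$ for
$\alpha=1,2,3$. Equivalently, $F(\,\cdot\,,I\,\cdot\,)$ is symmetric for
every $I\in Q$.

A \textsf{hypercomplex structure} is a global admissible frame consisting
of integrable complex structures. By \cite{O}, it is parallel for exactly
one torsion-free connection, the \textsf{Obata connection} $\nabla^0$.

In the next two lemmas, $(N,Q)$ is an almost quaternionic manifold of
dimension $4n$, and $D$ is a connection preserving $Q$ whose torsion is
$F\otimes X$ for a two-form $F$ and a vector field $X$.

\begin{lemma}\label{remove}
If $F$ is $Q$-hermitian, then
\begin{equation}\label{conn}
\nabla_YW:=D_YW-\frac12\Big(F(Y,W)X-\sum_{\alpha=1}^3
F(Y,I_\alpha W)\,I_\alpha X\Big)
\end{equation}
is a quaternionic connection.
\end{lemma}

\begin{proof}
Fix $Y$ and set $B=F(Y,\,\cdot\,)X$. The endomorphism of $W$ in parentheses
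is $B+\sum_\alpha I_\alpha BI_\alpha^{-1}$. Conjugation by $I_\beta$
permutes these four summands, so their sum commutes with $Q$. Hence
$\nabla$ preserves $Q$. Since $F(Y,I_\alpha W)$ is symmetric in $Y$ and
$W$, the torsion of $\nabla$ is $F\otimes X-F\otimes X=0$.
\end{proof}

The converse is needed only to show that our theorem is sharp. As usual in
quaternionic geometry (cf.\ \cite{S}), the obstruction lies in the
$(0,2)$-part of the torsion.

\begin{lemma}\label{obstruction}
If $n\ge2$ and $Q$ is quaternionic, then $F$ is $Q$-hermitian at every
point where $X\neq0$.
\end{lemma}

\begin{proof}
Let $\nabla$ be a quaternionic connection and $S=D-\nabla$. Then
\begin{equation}\label{S}
S_YW-S_WY=F(Y,W)X,\qquad [S_Y,Q]\subset Q.
\end{equation}
Fix a point where $X\ne0$, complexify the tangent space, and let $E$ be the
$(-\ii)$-eigenspace of $I_1$. The commutator $[I_1,S_Y]$ lies in
$Q\otimes\mathbb C$ and anticommutes with $I_1$, so it is a linear
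combination of $I_2$ and $I_3$. On $E$ we have $I_3=\ii\,I_2$. Hence there
is a linear form $\lambda$ such that
\[
(I_1+\ii)S_YW=[I_1,S_Y]W=\lambda(Y)I_2W\qquad(Y,W\in E).
\]
The vector $U:=I_2^{-1}(I_1+\ii)X\in E$ is nonzero because $X$ is real and
nonzero. Applying $I_2^{-1}(I_1+\ii)$ to the first equation of \eqref{S},
we get
\[
F(Y,W)\,U=\lambda(Y)W-\lambda(W)Y\qquad(Y,W\in E).
\]
Thus $F(Y,W)=0$ whenever $U,Y,W$ are linearly independent. Such pairs
$(Y,W)$ are dense in $E\times E$, since $\dim_{\mathbb C}E=2n\ge4$. So $F$
vanishes on $E\times E$ and, being real, is of type $(1,1)$ for $I_1$.
Permuting the frame cyclically gives the same for $I_2$ and $I_3$.
\end{proof}

\section{Descent of the Obata connection}\label{construction}

In this section we recall the definition of $(\bar M,\bar Q)$ and equip it
with a connection of the kind just considered.

Let $(M,(I_1,I_2,I_3))$ be a hypercomplex manifold and
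$Q=\langle I_1,I_2,I_3\rangle$. Let $Z$ be a \textsf{rotating} vector
field, which means that $L_ZI_1=0$ and $L_ZI_2=-2I_3$, and hence
$L_ZI_3=2I_2$. The remaining data are:
\begin{itemize}
\item a closed two-form $\Theta$ with $L_Z\Theta=0$;
\item a function $f$ with $df=-\iota_Z\Theta$ such that
$f_1:=f-\frac12\Theta(Z,I_1Z)$ has no zeros;
\item a principal $\mathrm U(1)$-bundle $\pi:P\to M$ with a connection form
$\eta$ such that $d\eta=\pi^*F$, where $F$ is given by \eqref{F}.
\end{itemize}
Write $\cH=\mathrm{Ker}\,\eta$, let $Y^h$ denote the horizontal lift of
$Y$, and let $X_P$ be the fundamental vector field with $\eta(X_P)=1$.
Through $\pi_*:\cH\cong\pi^*TM$ we regard $I_\alpha$, $Q$ and $F$ as
objects on $\cH$. Set
\[
Z_1:=Z^h+f_1X_P.
\]
Since $f_1$ has no zeros, $TP=\langle Z_1\rangle\oplus\cH$.

\begin{lemma}\label{eta}
The flow of $Z_1$ preserves $\eta$.
\end{lemma}

\begin{proof}
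The one-form $\beta=(\iota_Z\Theta)\circ I_1$ is $Z$-invariant, so
$\iota_Zd\beta=-d(\beta(Z))$. Hence
$\iota_ZF=-df+\frac12d(\beta(Z))=-df_1$ and
$L_{Z_1}\eta=\pi^*(\iota_ZF+df_1)=0$.
\end{proof}

The definition in \cite{CH} is as follows. On $\tilde M=\Hs\times P$ let
$V_1=e_1^L-Z_1$, where $e_1^L(z)=zi$. Then
\[
T\tilde M=\langle V_1\rangle\oplus T\Hs\oplus\cH .
\]
Endomorphisms $\tilde I_1,\tilde I_2,\tilde I_3$ are defined at $(z,p)$ to
be zero on the first summand, left multiplication by $i,j,k$ on the second,
and $I'_\alpha=\sum_\beta A_{\alpha\beta}(z)I_\beta$ on the third. Here
$A(z)\in\mathrm{SO}(3)$ is the matrix of $\mathrm{Ad}_z$ on
$\mathrm{Im}\,\mathbb H$. Let $\tilde\pi:\tilde M\to\hat M$ be the quotient
by the integral curves of $V_1$. The right-invariant vector fields of $\Hs$
commute with $V_1$, so their projections span an integrable distribution
$\mathcal D=\tilde\pi_*T\Hs$. Let $\hat\pi:\hat M\to\bar M$ be the quotient
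by its leaves. Both quotient maps are assumed to be submersions.

The $\tilde I_\alpha$ preserve
$\mathrm{Ker}(\hat\pi\circ\tilde\pi)_*=\langle V_1\rangle\oplus T\Hs$, so
at each $(z,p)$ they induce three endomorphisms of a tangent space of
$\bar M$. The \textsf{induced structure} $\bar Q$ is their span. (In
\cite{CH} the quotient is taken in two steps, by way of endomorphisms
$\hat I_\alpha$ on $\hat M$.) We shall see that this span depends only on
the image of $(z,p)$ in $\bar M$. First we discard the factor $\Hs$.

\begin{lemma}\label{quotient}
The map $\hat\pi\circ\tilde\pi$ factors through a surjective submersion
$\pi':P\to\bar M$ whose fibers are the integral curves of $Z_1$. The span
induced at $(z,p)$ is the image of $Q$ under the isomorphism
$\pi'_*:\cH_p\to T_{\pi'(p)}\bar M$.
\end{lemma}

\begin{proof}
Like its two factors, $\hat\pi\circ\tilde\pi$ is a surjective submersion
with connected fibers. These fibers are the leaves of
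$\langle V_1\rangle\oplus T\Hs=T\Hs\oplus\langle Z_1\rangle$, that is, the
products of $\Hs$ with the integral curves of $Z_1$. The second claim holds
because $I'_1,I'_2,I'_3$ span $Q$.
\end{proof}

\begin{proposition}\label{descent}
Under $\pi'_*|_{\cH}$, the bundle $Q$ and the form $F$ descend to an almost
quaternionic structure $\bar Q$ and a two-form $\bar F$ on $\bar M$, and
$X:=\pi'_*X_P$ is a well-defined vector field. The connection
$D=\pi^*\nabla^0$ on $\cH$ descends to a connection $\bar D$ on $\bar M$
which preserves $\bar Q$ and has torsion $\bar F\otimes X$.
\end{proposition}

\begin{proof}
The local flow of $Z$ changes $(I_1,I_2,I_3)$ by constant rotations. So it
preserves $Q$ and, by uniqueness, $\nabla^0$. The local flow of $Z_1$
covers it and preserves $\eta$. Therefore it preserves $\cH$, $Q$, $D$,
$F$, $Z^h$ and $f_1=\eta(Z_1)$. Its orbits are the fibers of $\pi'$, so
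$Q$ and $F$ descend, and
\begin{equation}\label{X}
X=\pi'_*X_P=-\pi'_*(Z^h/f_1)
\end{equation}
is well defined.

Vector fields on $\bar M$ correspond under $\pi'_*$ to $Z_1$-invariant
sections of $\cH$. If $Y$ and $W$ are such sections, then so is $D_YW$.
This defines $\bar D$, which preserves $\bar Q$ because $DI_\alpha=0$.
Since $\nabla^0$ is torsion-free, $D_YW-D_WY$ is the horizontal part of
$[Y,W]$. Hence
\[
D_YW-D_WY-[Y,W]=-\eta([Y,W])X_P=F(Y,W)X_P,
\]
and applying $\pi'_*$ gives the torsion.
\end{proof}

\section{The H/Q-correspondence in its sharp form}

We can now combine the two preceding sections. The hypotheses of the
following theorem are exactly those of \cite[Theorem 4.1]{CH}.

\begin{theorem}[H/Q-correspondence]\label{main}
Let $M$ be a hypercomplex manifold of dimension $4n$ with data
$(Z,\Theta,f,P,\eta)$ as in Section~\ref{construction}, and suppose that
$\tilde\pi$ and $\hat\pi$ are submersions. Then the induced structure
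$\bar Q$ on $\bar M$ is quaternionic if and only if $n=1$ or
\[
F=\Theta-\frac12\,d\big((\iota_Z\Theta)\circ I_1\big)
\]
is $Q$-hermitian. If $F$ is $Q$-hermitian, a quaternionic connection is
given in any admissible frame $(\bar I_1,\bar I_2,\bar I_3)$ of $\bar Q$ by
\[
\bar\nabla_YW=\bar D_YW-\frac12\Big(\bar F(Y,W)X
-\sum_{\alpha=1}^3\bar F(Y,\bar I_\alpha W)\,\bar I_\alpha X\Big),
\]
and the flow of $X$ preserves $\bar Q$ and $\bar\nabla$.
\end{theorem}

\begin{proof}
By construction, $\bar F$ is $\bar Q$-hermitian if and only if $F$ is
$Q$-hermitian. In that case $\bar\nabla$ is a quaternionic connection by
Proposition~\ref{descent} and Lemma~\ref{remove}. The flow of $X_P$ covers
that of $X$ and preserves $\cH$ and everything pulled back from $M$. So the
flow of $X$ preserves $\bar Q$, $\bar D$ and $\bar F$, and hence
$\bar\nabla$.

If $n=1$, choose a Riemannian metric for which the elements of $\bar Q$ are
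skew-symmetric, for instance
$g+\sum_\alpha g(\bar I_\alpha\,\cdot\,,\bar I_\alpha\,\cdot\,)$ with $g$
any metric. It identifies $\bar Q$ with the bundle of self-dual two-forms
for the orientation defined by $\bar Q$. The Levi-Civita connection
preserves this bundle, so $\bar Q$ is quaternionic.

Conversely, let $n\geq2$ and let $\bar Q$ be quaternionic. Since
$L_ZI_2=-2I_3$, the field $Z$ does not vanish identically on any nonempty
open set. By \eqref{X}, neither does $X$. Lemma~\ref{obstruction} shows that
$\bar F$ is $\bar Q$-hermitian on a dense set, and therefore everywhere.
\end{proof}

\begin{remark}
The last assertion of the theorem corresponds to
\cite[Proposition 4.7]{CH}. The submersions $\tilde\pi$ and $\hat\pi$ were
used only to obtain $\pi'$. If $\bar Q$ is defined by
Proposition~\ref{descent}, it is enough to assume that the quotient of $P$
by the integral curves of $Z_1$ is a submersion.
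\end{remark}

\section{A counterexample and some examples}\label{examples}

In this section we test the curvature condition. We first show that it does
not follow from the other hypotheses.

\begin{example}[Flat space]\label{counter}
Let $n\ge2$ and $M=\mathbb C^n\times\mathbb C^n$, with the constant
hypercomplex structure
\[
I_1(u,w)=(\ii\,u,\ii\,w),\qquad I_2(u,w)=(-\bar w,\bar u),\qquad
I_3=I_1I_2 .
\]
Let $Z$ be the linear vector field given by $B(u,w)=(0,2\ii\,w)$. It is
rotating, because $L_ZI_1=[I_1,B]=0$ and $L_ZI_2=[I_2,B]=-2I_3$. Write
$u_1=x+\ii\,y$ and take
\[
\Theta=dx\wedge dy,\qquad f=1,\qquad P=M\times\mathrm U(1),\qquad
\eta=dt+x\,dy,
\]
where $t\in\mathbb R/2\pi\mathbb Z$. Since $\iota_Z\Theta=0$, we have
$L_Z\Theta=0$, $f_1=1$, $F=\Theta$ and $Z_1=Z+\partial_t$. The field $V_1$
generates a free circle action, and each orbit meets $\{t=0\}$ once and
transversally. So $\hat M\cong\Hs\times M$ and $\bar M\cong M$, and both
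quotient maps are submersions. All hypotheses of \cite[Theorem 4.1]{CH} are
thus satisfied. However,
\[
F(\partial_x,\partial_y)=1,\qquad F(I_2\partial_x,I_2\partial_y)=0.
\]
By Theorem~\ref{main}, $\bar Q$ is not quaternionic. This concerns the
induced structure only: the manifold $\bar M\cong\mathbb R^{4n}$ of course
carries other structures which are quaternionic.
\end{example}

\begin{remark}
The gap in \cite{CH} is in Lemma 3.7, on the integrability of
$\hat I_\alpha$. Its proof discards the last term of
$[Y^h,W^h]=[Y,W]^h-F(Y,W)X_P$. But $X_P$ is not a multiple of $V_1$, so
$\hat X=\tilde\pi_*X_P$ has no zeros. When this term is kept, the Nijenhuis
tensor of $\hat I_\alpha$ on $\tilde\pi_*Y^h$ and $\tilde\pi_*W^h$ becomes,
with the sign convention used there,
\[
\big(F(I'_\alpha Y,I'_\alpha W)-F(Y,W)\big)\hat X
-\big(F(I'_\alpha Y,W)+F(Y,I'_\alpha W)\big)\hat I_\alpha\hat X .
\]
Hence the conification theorem \cite[Theorem 3.9]{CH} also requires $F$ to
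be $Q$-hermitian, even for $n=1$.
\end{remark}

\begin{example}[Hyper-K\"ahler manifolds]
Let $g$ be a possibly indefinite hyper-K\"ahler metric, $Z$ a rotating
Killing field and $\Theta=g(I_1\,\cdot\,,\,\cdot\,)$. Then
$(\iota_Z\Theta)\circ I_1=g(Z,\,\cdot\,)$, so
$F=g((I_1-\nabla^0Z)\,\cdot\,,\,\cdot\,)$. Since $Z$ is rotating,
\[
[I_\alpha,\nabla^0Z]=L_ZI_\alpha=[I_\alpha,I_1].
\]
Thus $I_1-\nabla^0Z$ commutes with $Q$, and $F$ is $Q$-hermitian. This
known fact (see \cite[Section 2.3]{CST}) explains why no extra condition
appears in the HK/QK-correspondence.
\end{example}

\begin{example}[Cones, Hopf manifolds and $\mathrm{SU}(3)$]
In \cite[Examples 5.2 and 5.3]{CH} one has $\Theta=0$, so $F=0$. In
\cite[Example 5.4]{CH}, $F$ is the pull-back to $\mathrm{SU}(3)$ of the
K\"ahler form of $\mathrm{SU}(3)/\mathrm U(2)$. It is left-invariant and
$\mathrm{ad}\,\mathfrak u(2)$-invariant, with kernel $\mathfrak u(2)$. The
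$I_\alpha$ preserve $\mathfrak u(2)$ and act on its invariant complement as
elements of $\mathrm{ad}\,\mathfrak u(2)$. Hence
$F(I_\alpha\,\cdot\,,\,\cdot\,)+F(\,\cdot\,,I_\alpha\,\cdot\,)=0$. So
$\bar Q$ is quaternionic in all three examples.
\end{example}

\section{An application to the generalized supergravity c-map}

The generalized supergravity c-map \cite[Theorem 8.3]{CH} is an instance of
the H/Q-correspondence, so it is subject to the same curvature condition.
In this section we adjust the data of \cite[Corollary 8.6]{CH} so that the
condition holds.

We take the setting from there. Let $(N,J,\nabla,\xi)$ be a conical special
complex manifold; in particular $\nabla$ is flat and torsion-free. Let
$\psi$ be a $\nabla$-parallel two-form of type $(1,1)$. Now $Y^h$ and $Y^v$
denote the $\nabla$-horizontal and vertical lifts to $M=TN$. The
hypercomplex structure and the rotating field are given by
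\[
I_1(Y^h+W^v)=(JY)^h-(JW)^v,\qquad I_2(Y^h+W^v)=W^h-Y^v,\qquad Z=2(J\xi)^h .
\]
Let $\psi^h$ be the pull-back of $\psi$ to $M$. The data
$(\Theta,f,P,\eta)$ of \cite[Corollary 8.6]{CH} have $\Theta=-\psi^h$ and
$F=\psi^h$, and the quotient maps are assumed to be submersions. As $I_2$
exchanges horizontal and vertical vectors, $F$ is $Q$-hermitian only if
$\psi=0$. So $\bar Q$ is not quaternionic when $\psi\ne0$ and
$\dim_{\mathbb R}N\ge4$.

Define a one-form $\tau$ on $M$ by $\tau_y(Y^h+W^v)=\frac12\psi(y,W)$ for
$y\in TN$.

\begin{corollary}\label{cmap}
The data $(\Theta+d\tau,\,f,\,P,\,\eta+\pi^*\tau)$ give the same manifold
$\bar M$, and the structure which they induce on it is quaternionic.
\end{corollary}

\begin{proof}
Take $\nabla$-affine coordinates $x^a$ on $N$, with fiber coordinates $y^a$
on $TN$. The coefficients $\psi_{ab}$ are constant, and
\[
\psi^h=\frac12\sum\psi_{ab}\,dx^a\wedge dx^b,\qquad
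d\tau=\frac12\sum\psi_{ab}\,dy^a\wedge dy^b .
\]
Since $Z$ is horizontal, $\tau(Z)=0$ and $\iota_Zd\tau=0$. Hence the new
data satisfy the assumptions of Section~\ref{construction}, with the same
$f_1$ and $Z_1$ and with curvature $\psi^h+d\tau$. The structure $I_1$
preserves both summands, and $I_2$ exchanges them. So the curvature is
$Q$-hermitian, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
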